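\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\di}[1]{{\rm d}(#1)}
\newcommand{\Inn}{{\rm Inn}}

\begin{document}
\title[Noninner automorphisms in class 3]
{Noninner automorphisms of finite $p$-groups of class 3:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Abdollahi and Ghoraishi states that, for $p$ odd, a finite
$p$-group $G$ of class $3$ has a noninner automorphism of order $p$ which
fixes $\Phi(G)$ pointwise. We show that this is false for a group of order
$3^9$, and we give a short proof in every case where it is true. It holds for
all $p\geq5$. For $p=3$ it holds apart from certain $2$-generator groups with
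cyclic center, which we characterize. These groups still have a noninner
automorphism of order $3$ fixing pointwise a subgroup of index $3$ in
$\Phi(G)$. The inequality behind the proof also yields the theorems of the
same authors on $2$-groups of class $3$.
\end{abstract}
\maketitle

\section{Introduction}
Gasch\"utz \cite{G} showed that a non-abelian finite $p$-group $G$ has a
noninner automorphism whose order is a power of $p$, and Berkovich asked
whether the order can be taken to be $p$ \cite[Problem 4.13]{Kbook}. This was
confirmed for groups of class $2$ \cite{L,A}, for groups with
$C_G(Z(\Phi(G)))\neq\Phi(G)$ \cite{DS}, and for groups with $G/Z(G)$ powerful
\cite{AB}. A recent preprint of K{\i}zmaz \cite{Kiz} answers the question in
general, but does not assert that the automorphism fixes $\Phi(G)$.

For class $3$, the main theorem of Abdollahi and Ghoraishi
\cite[Theorem 4.4]{AG} says that if $p$ is odd then
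\begin{equation}\tag{$*$}
G\text{ has a noninner automorphism of order $p$ fixing $\Phi(G)$ pointwise.}
\end{equation}
The same statement is quoted in \cite[Lemma 2.8]{Kom} from the journal
article \cite{AGW}. It cannot be proved as it stands, because
Example \ref{example} contradicts it. We prove $(*)$ for all $p\geq 5$ and
determine exactly when it holds for $p=3$ (Theorem \ref{odd}). With
$G^p\gamma_3(G)$ in place of $\Phi(G)$ there are no exceptions
(Theorem \ref{repair}). The results of \cite{AG} on $2$-groups of class $3$
are obtained in full (Theorem \ref{even}).

Section 2 describes the relevant automorphisms by linear equations.

Section 3 bounds their number from both sides, supposing that all are inner.
The lower bound is the count of derivations made in \cite{AG}, which we prove
again. The simplification comes from the upper bound, which rests on
Lemma \ref{key}. For odd $p$ it forces at once that $G$ has two generators
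and cyclic center. Thus the case analysis of \cite[Theorem 3.4]{AG} and the
fifteen-step study of $3$-generator groups in \cite{AG} are not needed.

Section 4 contains the theorems and the example. Beyond textbook facts, the
only result used without proof is Theorem \ref{ds}, from which \cite{AG} also
starts.

In what follows $G$ is a non-abelian finite $p$-group, $\Phi=\Phi(G)$,
$Z=Z(G)$ and $Z_2=Z_2(G)$. We write $\di{H}$ for the least number of
generators of a group $H$. Commutators are left-normed, $[g,h]=g^{-1}g^h$,
and $[g,{}_kh]=[g,h,\dots,h]$ with $k$ copies of $h$. We put
\[
n=\di{G},\qquad r=\di{Z},\qquad B=Z(\Phi),\qquad A=\Omega_1(B),
\]
and let $x_1,\dots,x_n$ be any $n$ generators of $G$. Finally, $S$ is the set
of automorphisms $\alpha$ of $G$ that fix $\Phi$ pointwise and satisfy
$\alpha^p=1$. So $(*)$ fails precisely when $S\subseteq\Inn(G)$.

\section{\bf Derivations and Automorphisms Fixing $\Phi(G)$}
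We begin with the reduction of Deaconescu and Silberberg.

\begin{thm}[\cite{DS}]\label{ds}
If $G$ is a non-abelian finite $p$-group with $C_G(Z(\Phi))\neq\Phi$, then
$(*)$ holds.
\end{thm}

Hence if $(*)$ fails then $C_G(\Phi)\leq C_G(B)=\Phi$, that is,
$C_G(\Phi)=B$. The next lemma is the classical correspondence between
automorphisms and derivations, written on generators; compare
\cite[Lemma 1.2]{C} and \cite[Lemmas 2.2 and 3.2]{AG}.

\begin{lem}\label{tuples}
Suppose that $C_G(\Phi)=B$. Then $S$ is a group, and
$\alpha\mapsto(x_i^{-1}x_i^\alpha)_i$ maps it isomorphically onto the group of
all $(a_1,\dots,a_n)\in A^n$ such that
\begin{align}
[a_i,x_j]&=[a_j,x_i] &&(1\leq i<j\leq n),\label{comm}\\
[a_i,{}_{p-1}x_i]&=1 &&(1\leq i\leq n).\label{pow}
\end{align}
Moreover $S\cap\Inn(G)=\Omega_1(B/Z)$, where $\Inn(G)$ is identified with
$G/Z$.
\end{lem}

\begin{proof}
Let $T$ be the group of all automorphisms fixing $\Phi$ pointwise. If
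$\alpha\in T$ and $g\in G$, then $g$ and $g^\alpha$ act alike on $\Phi$, so
$g^{-1}g^\alpha\in B$. As $T$ fixes $B$ pointwise, the map
$\alpha\mapsto(x_i^{-1}x_i^\alpha)_i$ embeds $T$ in the abelian group $B^n$.
Thus $S=\Omega_1(T)$ is the preimage of $A^n$. The last assertion follows from
$T\cap\Inn(G)=B/Z$.

Let $(a_1,\dots,a_n)\in A^n$. Since $G'$ centralizes $A$, and
$1+X+\dots+X^{p-1}=(X-1)^{p-1}$ over $\mathbb F_p$, we have
\[
[x_ia_i,x_ja_j]=[x_i,x_j][a_i,x_j][a_j,x_i]^{-1},\qquad
(x_ia_i)^p=x_i^p\,[a_i,{}_{p-1}x_i].
\]
So \eqref{comm} and \eqref{pow} are necessary. Conversely, assume them, and
write $\bar g=g\Phi$. The same formulas, read in $(G/\Phi)\ltimes A$, show
that the elements $\bar x_ia_i$ commute and have order $p$. Hence
$\bar x_i\mapsto\bar x_ia_i$ extends to a homomorphism
$\bar g\mapsto\bar g\,\delta(g)$, where $\delta\colon G\to A$ satisfies
$\delta(gh)=\delta(g)^h\delta(h)$ and $\delta(\Phi)=1$. Then
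$g\mapsto g\,\delta(g)$ is an endomorphism of $G$ inducing the identity on
$\Phi$ and on $G/\Phi$. It is the required element of $S$.
\end{proof}

\section{\bf Bounds for the Number of Automorphisms of Order $p$}
In this section $G$ has class $3$. Then $G/Z_2$ is abelian, and $[g,h,k]$ is
multiplicative in each of its three arguments. As in any group, $Z_2$
centralizes $G'$.

\begin{lem}\label{key}
$\di{C_G(G')/Z_2}\leq n-1$. In particular, $\di{B/(B\cap Z_2)}\leq n-1$.
\end{lem}

\begin{proof}
Choose a commutator $[g,h,k]$ of the largest possible order $p^e>1$, and put
$t=k^{p^{e-1}}$. Then $[g,h,t]\neq1$, so $t\notin C_G(G')$. But
$[t^p,v,w]=[k,v,w]^{p^e}=1$ for all $v,w\in G$, so $t^p\in Z_2$. Therefore
$\Omega_1(C_G(G')/Z_2)$ is a proper subgroup of $\Omega_1(G/Z_2)$, which has
order at most $p^n$. The second claim follows since $B\leq C_G(G')$.
\end{proof}

Put $A_1=A\cap Z$ and $A_2=A\cap Z_2$. Let $\varepsilon=0$ if $p$ is odd and
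$\varepsilon=1$ if $p=2$.

\begin{lem}\label{count}
If $(*)$ fails, then $\di{S}=\di{B/Z}$ and
\begin{gather}
nr=\di{(B\cap Z_2)/Z}\leq\di{A_2},\label{first}\\
n\,\di{A_2}-\binom n2r-\varepsilon nr\ \leq\ \di{S}\ \leq\ nr+n-1.
\label{second}
\end{gather}
Consequently
\begin{equation}\label{main}
r\left(\binom n2-\varepsilon n\right)\leq n-1.
\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{ds} and Lemma \ref{tuples}, we have $Z\leq B$ and
$S=\Omega_1(B/Z)$. In particular $\di{S}=\di{B/Z}$ and $\di{A_1}=r$.

Every tuple in $A_1^n$ satisfies \eqref{comm} and \eqref{pow}. The tuple of
$bZ\in S$ is $([x_i,b])_i$, and it lies in $A_1^n$ exactly when $b\in Z_2$.
Hence $\Omega_1((B\cap Z_2)/Z)\cong A_1^n$. This gives \eqref{first}, because
$\di{A_2}=\di{B\cap Z_2}$. With Lemma \ref{key} it also gives the upper bound
in \eqref{second}.

For the lower bound, consider tuples in $A_2^n$. Each of the $\binom n2$
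equations \eqref{comm} defines the kernel of a homomorphism $A_2^n\to A_1$,
and so lowers the dimension by at most $r$. The same is true of the $n$
equations \eqref{pow} when $p=2$, while for odd $p$ they hold automatically.

Substituting \eqref{first} in \eqref{second} gives \eqref{main}.
\end{proof}

\section{\bf The Theorems for Class $3$}

\begin{thm}\label{odd}
Let $p$ be odd and let $G$ be a finite $p$-group of class $3$. Then $G$ has a
noninner automorphism of order $p$ fixing $\Phi$ pointwise, unless all of the
following hold:
\begin{enumerate}
\item $p=3$, $\di{G}=2$ and $Z$ is cyclic;
\item $C_G(\Phi)=Z(\Phi)$ and $\di{Z(\Phi)}=\di{Z(\Phi)/Z}=3$;
\item $[\Omega_1(Z(\Phi)),y,y]\neq1$ for some $y\in G$.
\end{enumerate}
If they all hold, then $G$ has no such automorphism.
\end{thm}

\begin{proof}
Suppose that $(*)$ fails, so that $C_G(\Phi)=B$. Inequality \eqref{main} says
that $rn\leq2$, whence $n=2$ and $r=1$. Now \eqref{first} and \eqref{second}
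read
\[
3\leq2\,\di{A_2}-1\leq\di{S}\leq3,
\]
so $\di{A_2}=2$ and $\di{B/Z}=\di{S}=3$. By Lemma \ref{key}, $A/A_2$ is
cyclic. Thus $3\leq\di{B}=\di{A}\leq3$, which proves (2).

The single equation \eqref{comm} defines the kernel of a homomorphism from
$A\times A$ to $[A,G]\leq A_2$. This kernel has dimension at least
$6-2>\di{S}$. So \eqref{pow} does not hold identically, that is,
$[A,{}_{p-1}x_i]\neq1$ for some $i$. As $G$ has class $3$, this forces $p=3$,
and (1) and (3) follow.

Conversely, assume (1)--(3). Then $y\notin\Phi$, so we may take $x_2=y$, and
$y$ acts on $A\cong\mathbb F_3^3$ as a single Jordan block. Equation
\eqref{pow} leaves $9$ choices for $a_2$, and for each of them \eqref{comm}
leaves at most $3$ choices for $a_1$. By Lemma \ref{tuples},
$|S|\leq27=|\Omega_1(B/Z)|=|S\cap\Inn(G)|$, so $(*)$ fails.
\end{proof}

The exceptional case does occur.

\begin{exa}\label{example}
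Let $N=\langle x\rangle\oplus\langle b\rangle\oplus\langle a\rangle$ be an
abelian group, written additively for the moment, where $x,b,a$ have orders
$81,3,3$. Define an endomorphism $D$ of $N$ by
\[
D(x)=3x+b,\qquad D(b)=a,\qquad D(a)=-27x.
\]
The element $u=D^2(x)=9x+a$ has order $9$ and $D(u)=0$. On the three
generators one checks that $D^3=0$ and $3D=9$. So $\sigma=1+D$ is an
automorphism of $N$ fixing $u$, and
\[
\sigma^3=1+3D+3D^2=37,\qquad \sigma^9=28,\qquad\sigma^{27}=1.
\]
Hence there is a cyclic extension $G=N\langle y\rangle$, of order
$27|N|=3^9$, in which $y$ acts on $N$ as $\sigma$ and $y^{27}=u$. In
multiplicative notation,
\[
x^y=x^4b,\qquad b^y=ba,\qquad a^y=ax^{-27},\qquad y^{27}=x^9a.
\]
Since $\gamma_{i+1}(G)=D^i(N)$ for $i\geq 1$, the class of $G$ is $3$. Since
$b=x^{-3}[x,y]$ and $a=[b,y]$, we have $G=\langle x,y\rangle$ and
$\Phi=\langle x^3,b,a,y^3\rangle$.

Let $g=wy^k$ with $w\in N$. By the values of $\sigma^3$ and $\sigma^9$, the
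element $g$ centralizes $\langle b,a\rangle$ if and only if $3\mid k$, and it
centralizes $x^3$ as well if and only if $9\mid k$. It centralizes $y^3$ if
and only if $w^{36}=1$, that is, $w\in\langle x^9,b,a\rangle$. Therefore
\[
C_G(\Phi)=\langle x^9,b,a,y^9\rangle
=\langle b\rangle\times\langle a\rangle\times\langle y^9\rangle
\cong C_3\times C_3\times C_{27}.
\]
This group lies in $\Phi$, so it equals $B$. An element $b^ia^jy^{9k}$ of $B$
commutes with $x$ if and only if $3\mid k$, and with $y$ if and only if
$b^ia^j=1$. Thus $Z=\langle y^{27}\rangle$ and
$B/Z\cong C_3\times C_3\times C_3$. Finally, $b\in A$ and
$[b,y,y]=x^{-27}\neq1$. So (1)--(3) hold, and \emph{every automorphism of $G$
of order $3$ that fixes $\Phi(G)$ pointwise is inner.}
\end{exa}

\begin{rem}
The step that fails in \cite{AG} is in Case b of the proof of Theorem 4.4.
There one of two central powers $x^{3^\alpha}$, $y^{3^\alpha}$ is a power of
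the other, and the two possibilities are treated as symmetric. But the
generators have already been given different roles by the condition labelled
$(****)$. Our group falls under the omitted possibility: $x^{27}=(y^{27})^3$,
and the resulting element $x^9y^{-27}=a^{-1}$ lies in $G'$, whereas the
argument needs it to lie outside $G'$.
\end{rem}

To deal with the exceptional groups we replace $G/\Phi$ by
$G/G^p\gamma_3(G)$. Derivations of this quotient were used for $2$-generator
groups in \cite{AG2,Kom}. Since \cite{Kom} disposes of class $3$ by quoting
$(*)$, we give a direct argument.

\begin{thm}\label{repair}
Let $p$ be odd and let $G$ be a finite $p$-group of class $3$. Then $G$ has a
noninner automorphism of order $p$ fixing $K=G^p\gamma_3(G)$ pointwise. If
$(*)$ fails, then $|\Phi:K|=3$.
\end{thm}

\begin{proof}
As $K\leq\Phi$, we may assume (1)--(3) of Theorem \ref{odd}. By (3), the
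elementary abelian normal subgroup $U=A\cap G'$ is not central. So $|U|\geq9$
and $G'$ is not cyclic. Since $G'/\gamma_3(G)$ is cyclic, it follows that
$[G',G]\nleq\Phi(G')$. On the other hand $[K,G]\leq\Phi(G')$, because
$[g^3,h]=[g,h]^3[g,h,g]^3$. Hence $G'\nleq K$, and $G/K$ is the non-abelian
group of order $27$ and exponent $3$. Thus $|\Phi:K|=3$, and $G/K$ is free, on
any generating pair, among groups of exponent $3$ and class at most $2$.

Let $c$ generate $G'$ modulo $\gamma_3(G)$. The homomorphism $g\mapsto[c,g]$
maps $G$ into the cyclic group $Z$ and has kernel $C_G(G')$. So we can write
$G=\langle x,y\rangle$ with $x\in C_G(G')$. Then $N=\langle x\rangle G'$ is
abelian and $G=N\langle y\rangle$, whence
$C_G(y)=C_N(y)\langle y\rangle=Z\langle y\rangle$. The inner automorphisms
fixing $y$ therefore form a cyclic group, and at most three of them have order
dividing $3$.

Let $v\in U$. Since $[U,G]\leq\gamma_3(G)\leq Z$, the group
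$(G/\Phi)\ltimes U$ has class at most $2$, and hence exponent $3$. So
$x\mapsto\bar xv$, $y\mapsto\bar y$ extends to a homomorphism
$g\mapsto\bar g\,\delta(g)$ from $G$ to this group, trivial on $K$. Then
$\alpha_v\colon g\mapsto g\,\delta(g)$ is an endomorphism of $G$ inducing the
identity on $G/\Phi$, hence an automorphism. It fixes $y$ and every element of
$K$, and sends $x$ to $xv$. As $v\in G'$, its image $\delta(v)$ lies in the
derived subgroup $[U,G]$ of the semidirect product. Thus $\delta(v)\in K$, and
$\alpha_v^3$ sends $x$ to $xv^3\delta(v)^3=x$. We have found at least nine
automorphisms $\alpha_v$ of order dividing $3$ that fix $y$, so one of them is
noninner.
\end{proof}

The last theorem is the conjunction of Theorems 4.5 and 4.6 of \cite{AG}.

\begin{thm}\label{even}
Let $G$ be a finite $2$-group of class $3$. Then $G$ has a noninner
automorphism of order $2$ fixing $\Phi$ pointwise, except possibly when
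$(\di{G},\di{Z})$ is one of $(2,1)$, $(3,1)$, $(3,2)$, $(4,1)$.
\end{thm}

\begin{proof}
Suppose that $(*)$ fails. By \eqref{main}, $rn(n-3)\leq2(n-1)$, so
$r(n-3)<2$. Thus $n\leq4$, and $r=1$ if $n=4$. For $n\leq3$ we argue as in
\cite{AG}. The abelian groups $G'Z/Z$ and $G/G'Z$ can be generated by
$\binom n2$ and $n$ elements respectively, so every subgroup of $G/Z$ can be
generated by $\binom n2+n$ elements. Now \eqref{first} gives $r\leq(n+1)/2$.
Hence $r=1$ if $n=2$, and $r\leq2$ if $n=3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} A. Abdollahi, {\sl Finite $p$-groups of class 2 have noninner
automorphisms of order $p$}, J. Algebra {\bf 312} (2007) 876--879.

\bibitem{AB} A. Abdollahi, {\sl Powerful $p$-groups have noninner
automorphisms of order $p$ and some cohomology}, J. Algebra {\bf 323} (2010)
779--789.

\bibitem{AG} A. Abdollahi, M. Ghoraishi, {\sl Finite $p$-groups of class 3
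with noninner automorphisms of order $p$}, arXiv:1110.6888.

\bibitem{AG2} A. Abdollahi, S. M. Ghoraishi, {\sl On noninner automorphisms of
2-generator finite $p$-groups}, Comm. Algebra {\bf 45} (2017), no. 8.

\bibitem{AGW} A. Abdollahi, M. Ghoraishi, B. Wilkens, {\sl Finite $p$-groups
of class 3 have noninner automorphisms of order $p$}, Beitr. Algebra Geom.
{\bf 54} (2013) 363--381.

\bibitem{C} G. Cutolo, {\sl On a question about automorphisms of finite
$p$-groups}, J. Group Theory {\bf 9} (2006) 231--250.

\bibitem{DS} M. Deaconescu, G. Silberberg, {\sl Noninner automorphisms of
order $p$ of finite $p$-groups}, J. Algebra {\bf 250} (2002) 283--287.

\bibitem{G} W. Gasch\"utz, {\sl Nichtabelsche $p$-Gruppen besitzen \"aussere
$p$-Automorphismen}, J. Algebra {\bf 4} (1966) 1--2.

\bibitem{Kiz} M. Y. K{\i}zmaz, {\sl Berkovich's conjecture on noninner
automorphisms of order $p$}, arXiv:2611.29482.

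\bibitem{Kom} P. Komma, {\sl A note on non-inner automorphism conjecture},
arXiv:2103.08320.

\bibitem{L} H. Liebeck, {\sl Outer automorphisms in nilpotent $p$-groups of
class 2}, J. London Math. Soc. {\bf 40} (1965) 268--275.

\bibitem{Kbook} V. D. Mazurov, E. I. Khukhro (eds.), {\sl Unsolved problems in
group theory. The Kourovka Notebook}, No. 16, Novosibirsk, 2006.
\end{thebibliography}
\end{document}
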